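# Complete calculi for limits of finite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehrke, Jakl and Reggio gave a finitary probabilistic calculus whose dual space retracts onto the space of *all* finitely additive measures on formulas. They left open which measures are limits of finite structures. We add explicit rules, in the same language, so that the dual space retracts onto exactly these limits. We do this for equality-free first-order logic over all finite structures, and for first-order and counting monadic second-order logic over every definable class of bounded clique-width. In the second case the limits are described by Følner sequences, and each is approximated within ε by a structure of size $O(\varepsilon^{-2})$, which is optimal. For words, rooted forests and mappings, mass transport rules suffice.

## 1. Introduction

### Setting

Let $\mathcal C$ be a nonempty class of finite nonempty structures in a finite relational signature $\sigma$. CMSO denotes monadic second-order logic with modular counting. A *logic* $L$ is a set of CMSO formulas without free set variables that contains the atomic formulas and is closed under Boolean connectives, first-order quantifiers and substitution of variables. Examples are FO and CMSO. Equality is included unless stated otherwise.

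Let $D$ be the Boolean algebra of $L$-formulas in variables $v_1,v_2,\dots$, modulo equivalence on $\mathcal C$. Let $\mathcal M(D)\subseteq[0,1]^D$ be the compact metrisable space of finitely additive probability measures on $D$.

For a finitely supported distribution $\nu$ on a structure $A$, let $\mu_{A,\nu}(\varphi)$ be the probability that independent $\nu$-samples satisfy $\varphi$. We write $\mu_{A,S}$ if $\nu$ is uniform on $S$. The measure $\mu_A=\mu_{A,A}$ is the *Stone pairing* of $A$. The space of *structural limits* is
$$\operatorname{Lim}(\mathcal C)=\overline{\{\mu_A:A\in\mathcal C\}}\subseteq\mathcal M(D).$$

### Previous results

The calculus $\mathrm{PL}(D)$ of [GJR] is classical propositional logic with atoms $\mathbb P_{\ge p}\varphi$, for $\varphi\in D$ and rational $p\in[0,1]$. Its rules (L1)–(L6) express monotonicity and finite additivity. We read $\mathbb P_{\ge p}\varphi$ as true if $p<0$ and as false if $p>1$.

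**Theorem** ([GJR, §§4–6]). *The Lindenbaum algebra of $\mathrm{PL}(D)$ is dual to a Stone space $\mathcal M_\Gamma(D)$ of measures valued in a version $\Gamma$ of $[0,1]$ with doubled rationals. There is a continuous map $\gamma:\mathcal M_\Gamma(D)\to\mathcal M(D)$ with a section $\iota$, and*
$$(\gamma\xi)(\varphi)>p\ \Rightarrow\ \xi\models\mathbb P_{\ge p}\varphi\ \Rightarrow\ (\gamma\xi)(\varphi)\ge p,\qquad \iota\mu\models\mathbb P_{\ge p}\varphi\iff\mu(\varphi)\ge p.\tag{1}$$

This describes the ambient space $\mathcal M(D)$, rather than $\operatorname{Lim}(\mathcal C)$. For $p>0$, the calculus proves $\mathbb P_{\ge p}\varphi$ only if *every* tuple satisfies $\varphi$, since point masses are models. For example, on linear orders it proves no positive lower bound for the probability of $v_1\le v_2$.

Describing the limits is the *inverse problem*, posed in [NO1, Problem 1] and in the conclusion of [GJR]. The latter suggests that every measure on FO modulo finite equivalence might be a limit. That cannot hold: the average of two different Stone pairings gives some sentence measure $1/2$.

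For full first-order logic, the strongest inverse theorems I know are due to Nešetřil and Ossona de Mendez. They treat coloured rooted trees of bounded height [NO2] and coloured mappings [NO3]. Both concern *modelings*, that is, Borel structures with a probability measure in which all definable sets are measurable. Quantifier-free inverse theorems are known for dense structures [LS, Raz] and for tree-semilattices and $m$-partite cographs [CHO]. Modeling limits exist for trees [NO4], bounded treewidth [GKM] and monadically stable classes [BNO], but these existence theorems do not say which objects are limits.

### New results

A set $\mathsf R$ of additional rules defines a closed subspace $X_{\mathsf R}\subseteq\mathcal M_\Gamma(D)$. By the theorem above, $X_{\mathsf R}$ is dual to the Lindenbaum algebra of $\mathrm{PL}(D)+\mathsf R$. We say that $\mathsf R$ **axiomatises** $Y\subseteq\mathcal M(D)$ if
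$$\gamma(X_{\mathsf R})=Y\quad\text{and}\quad\iota(Y)\subseteq X_{\mathsf R}.$$
In other words, the retraction of [GJR] restricts to a retraction of $X_{\mathsf R}$ onto $Y$.

If $\mathsf R$ axiomatises $\operatorname{Lim}(\mathcal C)$, the extended calculus is sound for $\mathcal C$. Moreover, whenever $\mu_A(\varphi)\ge p$ throughout $\mathcal C$, it proves $\mathbb P_{\ge p'}\varphi$ for every rational $p'<p$.

In all our rules, $p$ and $p'$ range over $\mathbb Q\cap[0,1]$. The first two are:

- **(Sym)** $\mathbb P_{\ge p}\varphi\vdash\mathbb P_{\ge p}\varphi^\pi$, where $\pi$ permutes the variables.
- **(Ind)** $\mathbb P_{\ge p}\varphi\wedge\mathbb P_{\ge p'}\psi\vdash\mathbb P_{\ge pp'}(\varphi\wedge\psi)$, where $\varphi,\psi$ have no common free variable.

**Theorem 1.** *For every $\mathcal C$ and $L$, (Sym) and (Ind) axiomatise the closure of the set of all $\mu_{A,\nu}$ with $A\in\mathcal C$. For equality-free first-order logic and the class $\mathcal C$ of all finite $\sigma$-structures, they axiomatise $\operatorname{Lim}(\mathcal C)$.*

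This follows by adapting the sampling argument of [LS, Raz]. The main work is to remove the weights $\nu$ in the presence of equality.

From now on, except in Theorem 1, all arities are at most two. Let $S$ be a finite subset of a structure. Call $x,x'\in S$ *equivalent in $S$* if they stand in the same binary relations, in both directions, to every element outside $S$. Let $\partial(S)$ be the number of classes. Clearly $\partial(S)\le|S|$ and $\partial(S\cup S')\le\partial(S)+\partial(S')$.

A finite structure $A$ has *width at most $k$* if its elements are the leaves of a rooted binary tree such that $\partial(A_s)\le k$ for every node $s$, where $A_s$ is the set of leaves below $s$. This is module-width, which is bounded exactly when clique-width is (see [Rao]).

Call $\mathcal C$ **tame** if it is the class of finite models of a CMSO sentence and its members have width at most some $k$. Examples are regular languages of words or trees, mappings, cographs, graphs of treewidth or rank-width at most a fixed number, and all CMSO-definable subclasses of these [CE, CO]. For a tame class put
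$$r=k\,4^{k|\sigma|}.$$

A nonempty set $S$ is *$\ell$-Følner* if $|S|\le\ell^6$ and either $S$ is the whole universe or $\partial(S)\le|S|/\ell$. Let $\varphi$ have free variables among $v_1,\dots,v_n$, with $n\ge1$. There is an $L$-sentence $\Lambda_{\ell,p}(\varphi)$ saying that for every $\ell$-Følner set $S$, at least $p|S|^n$ tuples in $S^n$ satisfy $\varphi$. Our third rule, for integers $\ell\ge1$, is

- **(Føl)** $\mathbb P_{\ge1/2}\Lambda_{\ell,p}(\varphi)\vdash\mathbb P_{\ge p-30rn^2/\ell}\,\varphi$.

A *Følner sequence* in an infinite structure $M$ is a sequence of finite nonempty sets with $\partial(S_i)/|S_i|\to0$. In a finite $M$ it is the constant sequence $M$. To speak of infinite models when $L\ne\mathrm{FO}$, we name every $L$-formula by a relation symbol and use first-order models of the resulting theory $\operatorname{Th}(\mathcal C)$. The function $\partial$ always refers to $\sigma$.

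**Theorem 2 (main theorem).** *Let $\mathcal C$ be tame and let $L$ be any logic.*

1. *(Sym), (Ind) and (Føl) axiomatise $\operatorname{Lim}(\mathcal C)$. For $L=\mathrm{FO}$ or $\mathrm{CMSO}$, the theorems of this calculus are recursively enumerable.*
2. *Let $M$ be any model of $\operatorname{Th}(\mathcal C)$. The members of $\operatorname{Lim}(\mathcal C)$ that give measure 1 to all sentences true in $M$ are exactly the limits of $\mu_{M,S_i}$ along Følner sequences $(S_i)$ in $M$.*

Thus a single model of a complete theory determines all limits with that theory. For instance, an FO-limit of graphs of bounded clique-width is a limit of trees as soon as each of its sentences of measure 1 holds in some finite tree.

A formula has *rank at most $q$* if its quantifier depth and its moduli are at most $q$. Let $d_{q,n}(\mu,\mu')$ be the maximum of $|\mu(\varphi)-\mu'(\varphi)|$ over $L$-formulas $\varphi(v_1,\dots,v_n)$ of rank at most $q$. Up to equivalence there are finitely many such formulas.

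**Theorem 3.** *Let $\mathcal C$ be tame. From $q,n$ one can compute $c$ such that for every $\mu\in\operatorname{Lim}(\mathcal C)$ and $0<\varepsilon<1$ there is $A\in\mathcal C$ with*
$$|A|\le c\,\varepsilon^{-2}\quad\text{and}\quad d_{q,n}(\mu,\mu_A)\le\varepsilon.$$
*The exponent 2 is optimal already for FO on star forests.*

In particular, $\sup_{A\in\mathcal C}\mu_A(\varphi)$ can be computed from $\varphi$ to any precision.

For some classes, (Føl) can be replaced by plain double counting. A *coloured mapping* consists of the graph of a function $f:A\to A$ and unary predicates. Given $\varphi(v_1,\bar y)$, let $\varphi^{[j]}(v_1,\bar y)$ say that at least $j$ elements $z$ satisfy $f(z)=v_1$ and $\varphi(z,\bar y)$. Let $\theta_j$ say that the universe has at least $j$ elements. For $j\ge1$, consider:

- **(At)** $\mathbb P_{\ge1/2}\theta_j\vdash\mathbb P_{\ge1-1/j}(v_1\ne v_2)$.
- **(MT)** $\mathbb P_{\ge p}\varphi^{[j]}\vdash\mathbb P_{\ge jp}\varphi$. Also $\mathbb P_{\ge p}\varphi\vdash\mathbb P_{\ge p/j}\varphi^{[1]}$, provided $\varphi^{[j+1]}$ is unsatisfiable in $\mathcal C$.

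**Theorem 4.** *For every CMSO-definable class $\mathcal C$ of coloured mappings and every logic $L$, the rules (Sym), (Ind), (At) and (MT) axiomatise $\operatorname{Lim}(\mathcal C)$.*

The FO inverse theorem of [NO3] says that an atomless modeling mapping with the finite model property and the finitary mass transport principle is a limit of finite mappings. It follows from Theorem 4 by Fubini's theorem. Theorem 4 needs no modeling, an extension anticipated in [NO3]. It also allows CMSO and arbitrary definable subclasses. Since $L$ may contain MSO-definable relations, it covers $\mathrm{FO}[<]$ on any regular language of words, and rooted forests with the ancestor order.

Two features of Theorem 2 are unavoidable: the passage through $\gamma$, and the bound on width.

**Theorem 5.**

1. *For $\mathrm{FO}[<]$ on words over two letters, no extension of $\mathrm{PL}(D)$ with recursively enumerable theorems has dual space equal to the closure of $\{\iota\mu_A:A\in\mathcal C\}$ in $\mathcal M_\Gamma(D)$.*
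2. *Let $\mathcal C$ be a CMSO-definable class of graphs and $L=\mathrm{CMSO}$. Some extension with recursively enumerable theorems axiomatises $\operatorname{Lim}(\mathcal C)$ if and only if $\mathcal C$ has bounded clique-width.*

We do not characterise the limits of *all* finite structures when equality is present. By Trakhtenbrot's theorem, no recursively enumerable calculus can do so once there is a binary symbol.

## 2. Rules and sampling

Each rule has a numerical counterpart for $\mu\in\mathcal M(D)$:

- (sym) $\mu(\varphi^\pi)=\mu(\varphi)$.
- (ind) $\mu(\varphi\wedge\psi)=\mu(\varphi)\mu(\psi)$ if $\varphi,\psi$ have no common free variable.
- (føl) $\mu(\Lambda_{\ell,p}(\varphi))=1$ implies $\mu(\varphi)\ge p-30rn^2/\ell$.
- (at) $\mu(\theta_j)=1$ implies $\mu(v_1=v_2)\le1/j$.
- (mt) $j\mu(\varphi^{[j]})\le\mu(\varphi)$, and $\mu(\varphi)\le j\mu(\varphi^{[1]})$ if $\varphi^{[j+1]}$ is unsatisfiable in $\mathcal C$.

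Under (ind), a sentence $\theta$ satisfies $\mu(\theta)=\mu(\theta)^2$. The sentences of measure 1 therefore form a complete theory $\operatorname{Th}(\mu)$. Each of them has a model in $\mathcal C$, so this theory is consistent.

**Lemma 6.** *Let $\mathsf R$ consist of (Ind) and any of the other rules above. Then $\mathsf R$ axiomatises the set of measures satisfying the corresponding numerical conditions.*

*Proof.* If $\mu$ satisfies the conditions, then $\iota\mu$ satisfies the rules, by (1) and because sentences have measure 0 or 1.

Conversely, let $\xi\in X_{\mathsf R}$ and $\mu=\gamma\xi$. By (1), any premise whose threshold is strictly below the corresponding value of $\mu$ holds at $\xi$. The conclusion then gives a lower bound for $\mu$. This yields (føl) and (at) directly. Taking suprema over thresholds yields (sym), (mt) and $\mu(\varphi\wedge\psi)\ge\mu(\varphi)\mu(\psi)$. Apply the last inequality to all four choices of signs on $\varphi$ and $\psi$. Both sides sum to 1, so equality holds. ∎

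A *definable function* is a finite real linear combination of indicators of formulas. It has an integral with respect to every $\mu\in\mathcal M(D)$. If $\int u\,d\mu\le\eta$, then $u\le\eta$ at some tuple in some member of $\mathcal C$, because formulas of positive measure are satisfiable in $\mathcal C$.

Fix a finite nonempty set $\Phi$ of formulas in $v_1,\dots,v_n$. For $N\ge1$, define the following definable functions of $v_1,\dots,v_N$:
$$\hat\varphi=N^{-n}\sum_{\bar i\in[N]^n}\mathbf 1_{\varphi(v_{i_1},\dots,v_{i_n})},\qquad\Delta_\mu=\sum_{\varphi\in\Phi}|\hat\varphi-\mu(\varphi)|.$$

**Lemma 7.** *If $\mu$ satisfies (sym) and (ind), then $\int\Delta_\mu\,d\mu\le\varepsilon_N:=2n|\Phi|/\sqrt N$.*

*Proof.* Expand $(\hat\varphi-\mu(\varphi))^2$ as an average over pairs $(\bar i,\bar j)$ of products of centred indicators. If all $2n$ indices are distinct, the product has integral zero. The other pairs form a fraction at most $2n^2/N$, and each contributes at most 1. Apply Cauchy–Schwarz and sum over $\Phi$. ∎

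**Proof of Theorem 1.** Conditions (sym) and (ind) are closed and hold for every $\mu_{A,\nu}$. Conversely, suppose $\mu$ satisfies them. By Lemma 7 there are $A\in\mathcal C$ and $\bar a\in A^N$ with $\Delta_\mu(\bar a)\le\varepsilon_N$. If $\nu$ is the empirical distribution of $\bar a$, then $\mu_{A,\nu}(\varphi)=\hat\varphi(\bar a)$. As $\Phi$ and $N$ are arbitrary, Lemma 6 gives the first assertion.

This argument did not use equality. Given a surjection $A'\to A$, pull all relations back to $A'$. By induction on formulas, the surjection preserves and reflects equality-free first-order formulas. On these formulas $\mu_{A'}=\mu_{A,\nu}$, where $\nu$ is the image of the uniform distribution. Every positive rational distribution $\nu$ arises in this way, and these are dense. ∎

## 3. Cutting a set into blocks

In Sections 3–5, $\mathcal C$ is tame. A *block* is a nonempty set $B$ with $\partial(B)\le r$. The next lemma adapts the standard partition of a tree into subtrees and contexts (compare [CHO]) to an arbitrary subset $S$.

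**Lemma 8.** *Let $A$ have width at most $k$, let $\emptyset\ne S\subseteq A$, and let $m\ge1$ be real. Then $S$ can be partitioned into at most $4|S|/m+8\,\partial(S)$ blocks, each of size at most $m$.*

*Proof.* Choose $W\subseteq A\setminus S$ with $|W|\le\partial(S)-1$ such that elements of $S$ with the same relations to $W$ are equivalent in $S$. This can be done greedily, since each added element increases the number of classes distinguished.

In a tree witnessing the width, give weight 1 to leaves in $S$, weight $2m$ to leaves in $W$, and weight 0 to the rest. The total is $w=|S|+2m|W|$. Process the nodes bottom-up. Whenever the remaining weight at or below a node exceeds $m$, mark the node and delete that weight. At most $w/m$ nodes are marked. Let $Z$ consist of the root, the marked nodes and their least common ancestors. Then $|Z|\le2w/m+1$.

Partition $A$ into *pieces*: the single leaves belonging to $Z$, and the sets of leaves in the components of the tree minus $Z$. The number of pieces is at most
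$$2|Z|\le4|S|/m+8|W|+2\le4|S|/m+8\,\partial(S).$$
The top node $s$ of a component is unmarked, so its piece has weight at most $m$. Hence every piece that meets $S$ avoids $W$ and contains at most $m$ elements of $S$.

At most one node of $Z$ is attached below a component, since $Z$ is closed under least common ancestors. So every piece $P$ has the form $A_s$ or $A_s\setminus A_t$. The class of an element in $P$ is determined by its class in $A_s$ and its relations to representatives of the at most $k$ classes of $A_t$. Thus $\partial(P)\le r$.

Finally, suppose $x,x'\in P\cap S$ are equivalent in $P$. They have the same relations to $W$, so they are also equivalent in $S$. They therefore have the same relations to everything outside $P\cap S$. Hence the nonempty sets $P\cap S$ are blocks. ∎

## 4. Rescaling blocks

Fix $n\ge1$ and $q$. Increasing $q$ if necessary, assume that the sentence defining $\mathcal C$ has rank at most $q$. In this section *type* means CMSO type of rank $q$.

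A *labelled structure* is a finite $\sigma$-structure partitioned by $r$ additional unary predicates. For such a structure $B$, let $v(B)$ be the vector that counts, for each type $\tau$, the elements $x$ such that $(B,x)$ has type $\tau$.

**Lemma 9.** *There is a computable constant $c_0$ with the following property. For every labelled $B$ of width at most $k$ and every real $\lambda\ge0$, there is a labelled $B'$ of the same type as $B$ with*
$$\|v(B')-\lambda v(B)\|_1\le c_0(1+\lambda).$$

*Proof.* We use the known semilinearity argument for bounded clique-width [CE, FM]. Take a tree witnessing the width, and number the classes at each node. At a leaf, record the atomic type of the element, including its label. At an internal node, record how the classes of its children map to its own classes, and which relations hold between classes of the two children. This codes $B$ by a binary tree over a fixed finite alphabet. Fixed MSO formulas recover $B$ on the leaves.

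Fix a type $\tau_0$. Consider the trees that code a structure of type $\tau_0$, with each leaf additionally annotated by its type in that structure. They form a CMSO-definable set of binary trees, which is therefore effectively regular. Their leaf words form a context-free language. By Parikh's theorem, the corresponding vectors $v(\cdot)$ form a computable finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_s$.

Write $v(B)=b+\sum_i n_ip_i$ in one of the sets for the type of $B$. There is then a $B'$ of that type with $v(B')=b+\sum_i\lfloor\lambda n_i\rfloor p_i$. The error is at most $(1+\lambda)\|b\|_1+\sum_i\|p_i\|_1$. Take the maximum over the finitely many types and sets. ∎

**Lemma 10.** *Let $B_1,\dots,B_t$ be disjoint blocks in $A\in\mathcal C$, leaving $e$ elements uncovered. Let $\nu$ be a distribution on their union that gives mass $u_i$ to each element of $B_i$. For $N\ge1$, put*
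$$\eta=\frac{c_0t+e}{N}+c_0\sum_iu_i.$$
*Then some $A'\in\mathcal C$ satisfies $|A'|\le(1+\eta)N$ and*
$$d_{q,n}(\mu_{A,\nu},\mu_{A'})\le n\eta+n^2\sum_i\nu(B_i)^2.$$

*Proof.* Label the structure induced on each $B_i$ by its equivalence classes. It has width at most $k$, as restricting the tree shows. Treat each uncovered element as a further singleton block.

Relations between elements of different blocks depend only on their blocks and labels: replace first one element and then the other by an equivalent element. Thus $A$ is obtained by a quantifier-free interpretation from the disjoint union of the labelled blocks, using separate label symbols for each block.

Replace $B_i$ by the structure $B_i'$ given by Lemma 9 for $\lambda=Nu_i$. Keep the uncovered elements, and apply the same interpretation to obtain $A'$.

The Feferman–Vaught theorem for CMSO [CE, Mak] says that the type of a disjoint union with distinguished elements is determined by the types of the summands with their distinguished elements. Quantifier-free interpretations also preserve equality of types. Hence $A'$ has the same type as $A$, and $A'\in\mathcal C$.

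Define the *profile* of $x\in B_i$ to be $i$ together with the type of $(B_i,x)$, and similarly for $B_i'$. Uncovered elements get one extra profile. The same theorem gives:

(∗) An $n$-tuple in $A$ with entries in distinct blocks $B_i$ has the same type as any tuple in $A'$ with the same profiles.

Let $P$ be the distribution of profiles under $\nu$, and $P'$ their distribution under the uniform measure on $A'$. Lemma 9 gives
$$\Bigl\|\tfrac{|A'|}{N}P'-P\Bigr\|_1\le\eta.$$
It follows that $\bigl||A'|/N-1\bigr|\le\eta$ and $\|P'-P\|_1\le2\eta$. We can therefore couple $n$ independent samples from the two structures so that their profiles agree except with probability at most $n\eta$. Two of the $\nu$-samples share a block with probability at most $n^2\sum_i\nu(B_i)^2$. Now apply (∗). ∎

**Proposition 11 (removing weights).** *There is a constant $c_1$, depending only on $\mathcal C,q,n$, with the following property. Let $S_1,\dots,S_J$ be disjoint nonempty subsets of $A\in\mathcal C$. Let $\nu$ be the convex combination, with coefficients $\lambda_j$, of the uniform distributions on the $S_j$. Put*
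$$\kappa=\sum_j\lambda_j\frac{\partial(S_j)}{|S_j|}.$$
*Then some $A'\in\mathcal C$ satisfies $d_{q,n}(\mu_{A,\nu},\mu_{A'})\le c_1\sqrt\kappa$.*

*Proof.* Put $\delta_j=\partial(S_j)/|S_j|$, so that $1/|S_j|\le\delta_j\le1$. Apply Lemma 8 to each $S_j$ with $m=\sqrt{|S_j|}$. For the resulting blocks, Jensen's inequality gives
$$\sum_iu_i\le\sum_j\lambda_j\bigl(4|S_j|^{-1/2}+8\delta_j\bigr)\le12\sum_j\lambda_j\sqrt{\delta_j}\le12\sqrt\kappa.$$
A block inside $S_j$ has mass at most $|S_j|^{-1/2}$. Hence
$$\sum_i\nu(B_i)^2\le\sum_j\lambda_j|S_j|^{-1/2}\le\sqrt\kappa.$$
Apply Lemma 10 with $N$ so large that $(c_0t+e)/N\le\sqrt\kappa$. ∎

**Proof of Theorem 3.** Choose $A\in\mathcal C$ with $d_{q,n}(\mu,\mu_A)\le\varepsilon/2$. Put
$$N=\bigl\lceil4(24c_0n+n^2)^2\varepsilon^{-2}\bigr\rceil.$$
If $|A|\le N$, we are done. Otherwise apply Lemma 8 with $S=A$ and $m=|A|/\sqrt N$. Since $\partial(A)=1$, we get $t\le12\sqrt N$ blocks.

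For the uniform distribution we have $e=0$, $\sum_iu_i=t/|A|\le t/N$ and $\sum_i\nu(B_i)^2\le1/\sqrt N$. Lemma 10 applies with $\eta\le24c_0/\sqrt N$. It gives $A'\in\mathcal C$ with $|A'|\le2N$ and $d_{q,n}(\mu_A,\mu_{A'})\le\varepsilon/2$.

For the lower bound, let $\mu$ be an accumulation point of the Stone pairings of the forests consisting of $j$ stars with $j$ leaves each. Consider three first-order formulas:

- every component is a star with at least two leaves;
- $v_1$ has degree at least two;
- $v_1$ and $v_2$ are at distance at most two.

Their measures are $1,0,0$. A finite graph $A$ that matches these values within $\varepsilon<1$ is a star forest, say with $t$ components. The second formula gives $t/|A|\le\varepsilon$. The third gives $1/t\le\varepsilon$, by Cauchy–Schwarz. Hence $|A|\ge\varepsilon^{-2}$. ∎

## 5. Proof of Theorem 2

**Step 1: every limit satisfies (føl).** It suffices to treat $\mu_A$ for $A\in\mathcal C$, because a sentence of measure 1 in a limit holds in all sufficiently close finite structures.

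Suppose $A\models\Lambda_{\ell,p}(\varphi)$. We may assume $\ell>30rn^2$, since otherwise the conclusion is vacuous. We may also assume $|A|>\ell^6$, since otherwise $A$ itself is $\ell$-Følner.

By Lemma 8, partition $A$ into at most $12|A|/\ell^2$ blocks of size at most $\ell^2$. List the elements block by block. Cut the list into *segments* of exactly $\ell^4$ elements, discarding the final incomplete one. A segment consists of whole blocks and at most $2\ell^2$ other elements. So the sum of $\partial$ over all segments is at most
$$12r|A|/\ell^2+2|A|/\ell^2\le14r|A|/\ell^2.$$

Call a segment *good* if its value of $\partial$ is at most $\ell^3$. The other segments cover at most $14r|A|/\ell$ elements. Thus the union $G$ of the good segments misses at most $15r|A|/\ell\le|A|/2$ elements. In particular, there are at least $\ell$ good segments.

Let $S$ be the union of $\ell$ distinct good segments chosen uniformly at random. Then $|S|=\ell^5$ and $\partial(S)\le\ell^4$. So $S$ is $\ell$-Følner, and $\mu_{A,S}(\varphi)\ge p$.

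Compare drawing $n$ independent uniform points from the random set $S$ with drawing them from $G$. Conditioned on the points lying in distinct segments, the two distributions agree. In each experiment that condition fails with probability at most $n^2/\ell$. Therefore
$$\mu_A(\varphi)\ge\mu_{A,G}(\varphi)-\frac{15rn}{\ell}\ge p-\frac{n^2}{\ell}-\frac{15rn}{\ell}\ge p-\frac{30rn^2}{\ell}.$$

**Step 2: if $\mu$ satisfies (sym), (ind) and (føl), and $M\models\operatorname{Th}(\mu)$, then $\mu$ is a limit along a Følner sequence in $M$.** Fix $\Phi$ and $N$. Let $\psi(v_1,\dots,v_N)$ be a formula expressing $\Delta_\mu\le5\varepsilon_N$. Lemma 7 and Markov's inequality give $\mu(\neg\psi)\le1/5$.

Let $\ell\ge120rN^2$. If $M$ satisfied $\Lambda_{\ell,1/2}(\neg\psi)$, then (føl) would give $\mu(\neg\psi)\ge1/4$. So $M$ has an $\ell$-Følner set $S$ for which $\mu'=\mu_{M,S}$ satisfies $\mu'(\psi)>1/2$.

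Lemma 7 also applies to $\mu'$. Thus $\Delta_{\mu'}\le5\varepsilon_N$ on at least $4/5$ of $S^N$. Some tuple satisfies both bounds, and so
$$|\mu(\varphi)-\mu_{M,S}(\varphi)|\le10\varepsilon_N\qquad(\varphi\in\Phi).$$
Now let $\Phi$ exhaust $L$, choosing $N$ so that $\varepsilon_N\to0$, and let $\ell\to\infty$. If $M$ is infinite, the sets $S$ form a Følner sequence. If $M$ is finite, they eventually equal $M$.

**Step 3: limits along Følner sequences in $M\models\operatorname{Th}(\mathcal C)$ belong to $\operatorname{Lim}(\mathcal C)$.** Fix $\Phi$ and a finite nonempty $S\subseteq M$. A single sentence asserts the existence of a set with the same size as $S$, the same value of $\partial$, and the same number of tuples satisfying each $\varphi\in\Phi$. If $S=M$, let the sentence also say that this set is the universe.

The sentence holds in $M$, so it holds in some $A\in\mathcal C$. If $S=M$, then $\mu_A$ agrees with $\mu_{M,S}$ on $\Phi$. Otherwise Proposition 11 gives $A'\in\mathcal C$ with
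$$|\mu_{A'}(\varphi)-\mu_{M,S}(\varphi)|\le c_1\sqrt{\partial(S)/|S|}\qquad(\varphi\in\Phi),$$
where $c_1$ does not depend on $S$. The right side tends to zero along a Følner sequence.

Steps 1–3 prove assertion 2. They also show that (sym), (ind) and (føl) define exactly $\operatorname{Lim}(\mathcal C)$, so Lemma 6 gives the axiomatisation. Finally, the tree coding in Lemma 9 reduces CMSO satisfiability in $\mathcal C$ to emptiness of a tree automaton. The order of $D$ is therefore decidable, and the theorems of the calculus are recursively enumerable. ∎

**Remark.** The Følner description fails without bounded width. Colour square grids black above the diagonal and white elsewhere. Every limit of growing grids gives black measure $1/2$. Yet every infinite model of their theory has an entirely black Følner sequence.

## 6. Proof of Theorem 4

Mappings have treewidth at most two, so $\mathcal C$ is tame. Conditions (at) and (mt) hold in finite mappings by counting, and they pass to limits. By Lemma 6, it remains to show that any $\mu$ satisfying (sym), (ind), (at) and (mt) is a limit.

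Suppose first that $\operatorname{Th}(\mu)$ says there are exactly $j$ elements. It then specifies one $A\in\mathcal C$ up to isomorphism. By Theorem 1 and compactness of the simplex, $\mu=\mu_{A,\nu}$ for some $\nu$. Condition (at) gives $\sum_a\nu(a)^2\le1/j$, so $\nu$ is uniform.

In the remaining case (at) gives $\mu(v_1=v_2)=0$. Fix $\Phi$ and $N\ge2$ as in Section 2. We shall approximate $\mu$ by a weighted structure to which Proposition 11 applies with small $\kappa$.

**Step 1: a transport identity.** Let $h(v_1,\bar y)$ be a definable function. Suppose that $f$ is at most $J$-to-one on the support of $h(\cdot,\bar y)$, for a fixed $J$ throughout $\mathcal C$. Then
$$\int h\,d\mu=\int\sum_{z:f(z)=v_1}h(z,\bar y)\,d\mu.\tag{2}$$
To see this, split $h$ by its values, and then split each level set by the sizes of the fibres of $f$ on it. This reduces (2) to the indicator of a formula $\varphi$ on which $f$ is exactly $j$-to-one. Then $\varphi^{[1]}=\varphi^{[j]}$ and $\varphi^{[j+1]}$ is unsatisfiable. So (mt) gives $\mu(\varphi)=j\mu(\varphi^{[1]})$, which is (2).

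**Step 2: cells.** The following notions are first-order definable, uniformly in $A\in\mathcal C$. "Bounded" means bounded in terms of $N$ and $\sigma$.

The *children* of $x$ are its preimages under $f$. Call $x$ *light* if it is not on a cycle and has at most $N$ iterated preimages, counting itself. Otherwise call it *heavy*. The image of a heavy element is heavy.

If $x$ is light and $f(x)$ is heavy, the iterated preimages of $x$ form a *twig hanging at* $f(x)$. The twigs partition the light elements. A twig is *frequent* if at least $N^2$ twigs isomorphic to it, as coloured rooted trees, hang at the same element. That element is then called a *hub*. The *bundle* of a heavy element consists of it and all non-frequent twigs hanging at it. Bundles have bounded size.

For heavy $x$, put $g(x)=f(x)$ if $x$ is the only heavy child of $f(x)$. The partial injection $g$ divides the heavy elements into paths and cycles. Define weighted *windows* as follows.

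- A $g$-cycle of length at most $N$ is a window of weight 1.
- In a longer $g$-cycle, each run of $N$ consecutive elements is a window of weight $1/N$.
- In a $g$-path $x_1,\dots,x_s$, each integer $a$ for which $\{x_i:a\le i<a+N\}$ is nonempty contributes that set as a window of weight $1/N$.

A *cell* is either a frequent twig, with weight 1, or the union of the bundles over a window, with the weight of that window. Cells are connected, and their sizes are bounded by some $\rho$. Each element lies in at most $N$ cells, counted with multiplicity, and their weights $w(B)$ sum to 1. Hence
$$K(x,x')=\sum_{B\ni x,x'}\frac{w(B)}{|B|}$$
is a definable symmetric stochastic kernel.

**Step 3: $K$ preserves integrals.** For a definable function $u$, put $Ku(x,\bar y)=\sum_{x'}K(x,x')u(x',\bar y)$. This is again definable. We claim that $\int Ku\,d\mu=\int u\,d\mu$.

Form a multigraph with an edge $e_x$ joining $x$ and $f(x)$ whenever these are distinct and lie in a common cell. It has bounded degree, and cells are connected in it. For every pair $x,x'$ with $K(x,x')>0$, send the amount $K(x,x')u(x',\bar y)$ from $x$ to $x'$, divided equally among the shortest paths. These paths have length at most $\rho$.

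Let $h(x,\bar y)$ be the net flow along $e_x$ from $x$ to $f(x)$, or zero if there is no such edge. It depends only on a neighbourhood of bounded size, so it is a definable function. The map $f$ has bounded fibres on its support. Computing the net outflow at $x$ in two ways gives
$$Ku(x,\bar y)-u(x,\bar y)=h(x,\bar y)-\sum_{z:f(z)=x}h(z,\bar y).$$
The claim follows from (2). By (sym), it holds for $K$ applied in any variable.

**Step 4: boundaries.** Let $H_0,H_1,H_2$ be the sets of heavy elements with zero, one, and at least two heavy children. Let $E$ be the set of heavy elements at which $g$ is undefined.

The map $g$ is a bijection from the heavy elements outside $E$ onto $H_1$. So (2) gives $\mu(E)=\mu(H_0)+\mu(H_2)$. Every element of $H_2$ has at least two children in $E$, so $\mu(E)\ge2\mu(H_2)$. Therefore
$$\mu(H_2)\le\mu(H_0),\qquad\mu(E)\le2\mu(H_0).$$

Hubs have at least $N$ children, so they have measure at most $1/N$ by (mt). An element of $H_0$ is not on a cycle. If it is not a hub, its bundle therefore has more than $N$ elements. Such elements form at most a fraction $1/N$ of any cell, so they have measure at most $1/N$ by Step 3. Thus $\mu(H_0)\le2/N$.

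Let $Z$ consist of the hubs and $E\cup H_0\cup H_2$. Then $\mu(Z)\le9/N$, and $Z$ contains both ends of every $g$-path.

For a set $B$, let $b(B)$ be $|f(B)\setminus B|$ plus the number of elements of $B$ that have a child outside $B$. The function $b$ is subadditive, and $\partial(B)\le1+b(B)$.

Suppose $B$ is the cell of a window. Its hubs contribute at most $|B\cap Z|$ to $b(B)$. There is a further contribution of at most 2 from the ends of the window, unless the window is a whole $g$-cycle. A window that is not a whole $g$-cycle either has $N$ elements or meets $Z$. Hence
$$\frac{b(B)}{|B|}\le\frac2N+3\,\frac{|B\cap Z|}{|B|}.\tag{3}$$

**Step 5: choosing cells.** Put $\eta=\varepsilon_N+9/N$ and
$$u(v_1,\dots,v_N)=\Delta_\mu+\frac1N\sum_i\mathbf 1_Z(v_i)+(\eta+1)\rho^2\sum_{i<j}\mathbf 1_{v_i=v_j}.$$
Then $\int u\,d\mu\le\eta$. Applying $K$ in all $N$ variables leaves this integral unchanged. Each value of the resulting function is a convex combination of averages of $u$ over products of cells. So there are $A\in\mathcal C$ and cells $B_1,\dots,B_N$ in $A$ such that the average of $u$ over $B_1\times\dots\times B_N$ is at most $\eta$. The last term of $u$ forces these cells to be pairwise disjoint.

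Enlarge each $B_i$ that is a frequent twig to a union of $N$ isomorphic twigs hanging at the same element. At least $N^2$ copies are available, so the sets can be kept disjoint. Swapping such twigs is an automorphism of $A$, so the average of $u$ is unchanged. An enlarged set has $b(B_i)=1$ and $|B_i|\ge N$. Thus (3) now holds for every $B_i$, and
$$\frac1N\sum_i\frac{b(B_i)}{|B_i|}\le\frac2N+3\eta.$$

Let $\nu$ be the average of the uniform distributions on the $B_i$. The average of $\hat\varphi$ over $\prod_iB_i$ differs from $\mu_{A,\nu}(\varphi)$ only in terms with a repeated index. Consequently
$$|\mu_{A,\nu}(\varphi)-\mu(\varphi)|\le\eta+n^2/N\qquad(\varphi\in\Phi).$$

For each size $s$ that occurs, let $S_s$ be the union of the $B_i$ of size $s$. The distribution $\nu$ gives mass $1/(Ns)$ to each element of $S_s$. At most $N$ sizes occur, so the parameter of Proposition 11 satisfies
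$$\kappa=\sum_s\frac{\partial(S_s)}{Ns}\le\sum_s\frac1{Ns}+\frac1N\sum_i\frac{b(B_i)}{|B_i|}\le\frac{3+\log N}{N}+3\eta.$$
As $N\to\infty$, both $\eta$ and $\kappa$ tend to zero, while the constant $c_1$ depends only on $\mathcal C$ and $\Phi$. Proposition 11 therefore gives members of $\mathcal C$ that approximate $\mu$ arbitrarily well on $\Phi$. ∎

## 7. Proof of Theorem 5

**(1)** Such a calculus would enumerate the formulas of $\mathrm{PL}(D)$ that hold at $\iota\mu_w$ for every word $w$. We reduce unsolvability of Diophantine equations to this set.

Consider an equation $F^+(\bar z)=F^-(\bar z)$ in $z_1,\dots,z_d\in\mathbb N$. Write each side as a sum of at most $c$ monomials, each with coefficient 1 and degree less than $n$. Let $U_i(x)$ say that position $x$ carries the letter $a$ and is preceded by exactly $i$ letters $b$. In a word $w$, put $z_i=|U_i|$.

Represent the $j$-th monomial $z_{i_1}\cdots z_{i_e}$ by the formula saying that $v_1$ is the $j$-th position, that $U_{i_1}(v_2),\dots,U_{i_e}(v_{e+1})$ hold, and that $v_{e+2},\dots,v_n$ equal the first position. Taking disjunctions gives formulas $\alpha^\pm$ with exactly $F^\pm(\bar z)$ solutions whenever $|w|\ge c$. Put
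$$\varphi=(a(v_{n+1})\wedge\alpha^+)\vee(\neg a(v_{n+1})\wedge\neg\alpha^-).$$
If $|w|\ge c$ and exactly half the letters of $w$ are $a$, then
$$\mu_w(\varphi)=\frac12+\frac{F^+(\bar z)-F^-(\bar z)}{2|w|^n}.$$
Every $\bar z$ occurs in such a word: append suitable letters to $ba^{z_1}b\cdots ba^{z_d}b$.

Write $\mathbb P_{=1/2}\psi$ for $\mathbb P_{\ge1/2}\psi\wedge\mathbb P_{\ge1/2}\neg\psi$. The equation is unsolvable exactly when
$$\neg\bigl(\mathbb P_{\ge1}\theta_c\wedge\mathbb P_{=1/2}\,a(v_1)\wedge\mathbb P_{=1/2}\,\varphi\bigr)$$
holds in all words. By the Davis–Putnam–Robinson–Matiyasevich theorem, the unsolvable equations are not recursively enumerable.

**(2)** Theorem 2 gives one direction. Conversely, a calculus that axiomatises $\operatorname{Lim}(\mathcal C)$ proves $\mathbb P_{\ge1/2}\theta$, for a sentence $\theta$, exactly when $\theta$ holds throughout $\mathcal C$. Validity in $\mathcal C$ is then recursively enumerable. So is its complement, by searching for a finite counterexample. Hence CMSO satisfiability in $\mathcal C$ is decidable. Courcelle and Oum [CO] proved that a class of graphs with this property has bounded clique-width. ∎
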